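\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{defn}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\N}{\mathbb N}
\newcommand{\LR}[1]{\langle #1\rangle}
\newcommand{\lec}{\lesssim}
\newcommand{\gec}{\gtrsim}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\mm}{\mathfrak m}
\newcommand{\ha}{\widehat}
\newcommand{\Tr}{\operatorname{Tr}}

\title[Odd order dispersive equations on the torus]{Parabolic resonance and low regularity well-posedness of odd order dispersive equations on the torus}
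\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fifth order KdV, fully nonlinear equation, well-posedness, parabolic smoothing, modified energy, normal form}

\begin{document}

\begin{abstract}
We classify real scalar evolution equations of any odd order $n$ with nondegenerate dispersion on the torus, fully nonlinear equations included, by $(n-1)/2$ explicit functionals. Local well-posedness holds in both time directions if and only if they all vanish identically. Otherwise the sign of the leading one selects a direction in which solutions become smooth, and nonsmooth data have no solution in the other direction. For polynomial nonlinearities of order $m\le n-2$ we prove this at low regularity, with unconditional uniqueness. For the fifth order equations studied by Tsugawa, the assumption $s\ge13$ becomes $s\ge9/2$ in the dispersive case and $s>7/2$ in the parabolic case. The first exponent is the exact threshold for Lipschitz dependence in a weaker norm. Below the second, the nonlinearity is in general undefined.
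\end{abstract}
\maketitle

\section{Introduction}
We study the following Cauchy problem on $\T=\R/2\pi\Z$:
\begin{align}
&\p_tu=F[u]:=F(x,u,\p_xu,\dots,\p_x^nu),\label{e1}\\
&u(0,\cdot)=\vp.\label{e2}
\end{align}
Here $n=2j+1\ge3$, all functions are real valued, and $F(x,\omega_0,\dots,\omega_n)$ is smooth on $\T\times\R^{n+1}$ with $\p F/\p\omega_n>0$. The opposite sign reduces to this one by $x\mapsto-x$. We pay particular attention to the semilinear equations
\begin{equation}\label{semi}
\p_tu=\Lambda u+N(u,\p_xu,\dots,\p_x^mu),\qquad
\Lambda=\p_x^n+\gamma_1\p_x^{n-2}+\dots+\gamma_j\p_x,
\end{equation}
where $2\le m\le n-2$, $\gamma_i\in\R$, and $N$ is a polynomial without constant or linear terms. For $m=3$ and integers $s\ge13$, Tsugawa \cite{Ts} discovered that the mean of $\p N/\p\omega_2$ decides whether \eqref{semi} behaves in $H^s(\T)$ as a dispersive or as a parabolic equation. In general $j$ functionals are needed. We write $\int f$ for the mean of $f$ over $\T$.

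\begin{defn}
Let $L=\sum_{k=0}^na_k\p_x^k$ have smooth coefficients, with $a_n>0$. Let $L^{1/n}=a_n^{1/n}\p_x+b_0+b_{-1}\p_x^{-1}+\cdots$ be its formal root, and put $\Tr\sum b_k\p_x^k:=\int b_{-1}$. Define
\[
P_{n-1}(L):=(-1)^{j+1}\int\frac{a_{n-1}}{a_n},\qquad
P_e(L):=\frac{(-1)^{e/2+1}\,n}{n-1-e}\Tr L^{(n-1-e)/n}
\]
for $e=2,4,\dots,n-3$. Let $L_f:=\sum_k(\p F/\p\omega_k)[f]\,\p_x^k$ be the linearization of $F$ at $f$, and put $P_e(f):=P_e(L_f)$. The \emph{parabolic order} $d$ of \eqref{e1} is the largest $e$ such that $P_e\not\equiv0$ on $C^\infty(\T)$, and $P:=P_d$. If there is no such $e$, we put $d:=0$.
\end{defn}

For \eqref{semi} we have $d\le m$, and $P_2(f)=\int(\p N/\p\omega_2)[f]$ if $m=3$ (see Lemma \ref{lem_inv}). We call a real number $s$ \emph{admissible} in either of the following cases, and we define $r_0$ accordingly.
\begin{itemize}
\item[(I)] The equation is \eqref{e1}, $s\ge3n$, and $r_0:=j-1$.
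\item[(II)] The equation is \eqref{semi}, $r_0:=m/2$, and
\[
s\ge\frac{3m}2\quad\text{if }d=0,\qquad\quad
s>m+\frac{\max\{1,m-d\}}2\quad\text{if }d>0.
\]
\end{itemize}
We shall see that $P$ extends continuously to $H^s$ for admissible $s$. Solutions are understood in the sense of distributions. Our results are as follows.

\begin{thm}[L.W.P. in the dispersive case]\label{thm1}
Let $d=0$, let $s$ be admissible and $R\ge1$. There is $T=T(R)>0$ with the following properties.\\
(existence) If $\|\vp\|_{H^s}\le R$, then \eqref{e1}--\eqref{e2} has a solution $u\in C([-T,T];H^s)$.\\
(uniqueness) It is the only solution in $L^\infty(I;H^s)$, for any interval $I$ with $0\in I\subset[-T,T]$.\\
(dependence on the data) The map $\vp\mapsto u$ is continuous from this ball of $H^s$ to $C([-T,T];H^s)$. Two such solutions satisfy
\begin{equation}\label{lip}
\sup_t\|u(t)-u'(t)\|_{H^{r_0}}\le C(R)\|u(0)-u'(0)\|_{H^{r_0}}.
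\end{equation}
\end{thm}

\begin{thm}[L.W.P. in the parabolic case]\label{thm2}
Let $d>0$, let $s$ be admissible and $R\ge1$. For data with $\|\vp\|_{H^s}\le R$ and $P(\vp)\ge1/R$, the three conclusions of Theorem \ref{thm1} hold on an interval $[0,T(R)]$. Moreover $u\in L^2([0,T];H^{s+d/2})\cap C^\infty((0,T]\times\T)$. For $P(\vp)\le-1/R$ the same holds backward in time.
\end{thm}

\begin{thm}[nonexistence in the parabolic case]\label{thm3}
Let $d>0$, let $s$ be admissible and $\vp\in H^s\setminus C^\infty$. If $P(\vp)<0$ (resp.\ $P(\vp)>0$), then \eqref{e1}--\eqref{e2} has no solution in $L^\infty([0,T];H^s)$ (resp.\ $L^\infty([-T,0];H^s)$) for any $T>0$. In particular, two-sided local well-posedness in $H^s$ holds if and only if $d=0$.
\end{thm}

\begin{thm}[sharpness of $3m/2$]\label{thm4}
Let $m$ be odd and $3\le m\le n-2$. The equation $\p_tu=\p_x^nu+(\p_x^mu)^3$ has $d=0$. For any $s<3m/2$, $r\in\R$ and $T>0$, it has smooth global solutions $u_\la,u'_\la$ whose data tend to $0$ in $H^s$ as $\la\to\infty$, while
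\[
\|u_\la(T)-u'_\la(T)\|_{H^r}\big/\|u_\la(0)-u'_\la(0)\|_{H^r}\to\infty.
\]
\end{thm}

After a dilation of time and possibly a reflection in $x$, the equations of \cite{Ts} are \eqref{semi} with $m=3$, and the functional $P_N$ of \cite{Ts} is $P_2$. Hence we have the following.

\begin{cor}\label{cor}
Let $m=3$ and let $n\ge5$ be odd. If $P_N\equiv0$, Theorem \ref{thm1} holds for all real $s\ge9/2$. If $P_N\not\equiv0$, Theorems \ref{thm2} and \ref{thm3} hold with $P=P_N$ for all real $s>7/2$.
\end{cor}

\begin{rem}
By Theorem \ref{thm4}, the first statement fails for every $s<9/2$, whatever Sobolev norm is used in \eqref{lip}. The second is optimal for this class up to the endpoint. Indeed, for $N=\p_x^2u\,(\p_x^3u)^{2q}$, the functional $P_N(f)=\int(\p_x^3f)^{2q}$ is not defined on $H^s$ when $s<7/2-1/(2q)$. We do not decide whether well-posedness with merely continuous dependence persists below $9/2$ when $P_N\equiv0$. We do not claim that $3n$ in (I) is optimal, and when $d>0$ we do not treat data with $P(\vp)=0$.
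\end{rem}

Let us give two examples. If $n=5$ and $a_5=1$, then
\[
P_4=-\int a_4,\qquad P_2=\int\Big(a_2-\frac35a_3a_4+\frac4{25}a_4^3\Big).
\]
If $n=7$, $a_7=1$ and $a_6=0$, then $P_4=-\int a_4$ and $P_2=\int(a_2-\frac37a_4a_5)$. Thus the criterion is no longer linear in $N$. For instance,
\[
\p_tu=\p_x^7u+\p_xu\,\p_x^5u-\p_xu\,\p_x^4u
\]
has $d=2$ and $P(f)=\frac37\int(\p_xf)^2$. It smooths all nonconstant data of admissible regularity, although either nonlinear term alone gives $d=0$. It is pointed out in \cite{Ts} that equations with the homogeneity of the KdV hierarchy need some condition on their coefficients to be well-posed on $\T$. These equations have $m\le n-2$, and the condition is exactly $d=0$.

On $\R$, Kenig, Ponce and Vega \cite{KPV} proved well-posedness in weighted spaces for polynomial nonlinearities of order $n-1$. Fully nonlinear third order equations were treated in \cite{AAW}. For linear equations with variable coefficients, Tarama \cite{Ta} found necessary conditions for $L^2$ well-posedness, and Kim \cite{Kim} proved their sufficiency in orders five and six. The densities in our two examples appear in those conditions.

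On $\T$, the closest work after \cite{Ts} is that of Roy \cite{Roy}. He obtained the classification for $n=3$ and $s>19/2$, allowing $F$ to depend on $t$ and to degenerate away from the data. Analogues for Schr\"odinger equations with first order nonlinearities are in \cite{KO,KKO}. Each of these results involves a single functional. Particular fifth order equations are known to be well-posed well below our general threshold. For example, Kato and Tsugawa \cite{KT1,KT2} reach $s\ge1$ for KdV type and $s\ge3/2$ for modified KdV type equations, using conserved quantities and explicit cancellations.

Our proof has an algebraic and an analytic part. The modified energies of \cite{Kwon,Ts} are replaced by symmetrizers with several corrections, and the obstruction to each correction is identified through Adler's trace \cite{Ad}. This algebra comes from the theory of integrable equations. There the integrands of the $P_e$ are the even canonical densities, which obstruct formal conservation laws \cite{MSS}. When an obstruction vanishes for \eqref{semi}, the correction is a differential polynomial. It can therefore be used whenever the coefficient frequencies are below a small multiple of the top frequency $K$, rather than below $K^{4/5}$ as in \cite{Ts}. The remaining terms have either three dominant frequencies, which are nonresonant, or four. For three we iterate the normal form reduction, as in \cite{BIT,KT1}. For four we use the counting argument of Bourgain \cite{Bo} on time intervals of length $K^{2-n}$, in the spirit of \cite{KTz,Sch,MT}.

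Section 2 contains the algebra and the estimates for case (I). Section 3 proves the energy estimate for case (II). The theorems are deduced in Section 4.

\section{Notations, symmetrizers and the regularized equation}
We write $\ha f(k)=\int fe^{-ikx}$, $(f,g)=\int fg$, $\LR k=(1+k^2)^{1/2}$, $\p=\p_x$ and $D=|\p_x|$. Let $\Pi_\la$ be the projection to the frequencies $\LR k\le\la$. We fix an admissible $s_0\le s$. It is $3n$ in case (I), and it is chosen in Section 3 in case (II). Put
\begin{gather*}
X^r_T:=L^\infty([0,T];H^r)\cap L^2([0,T];H^{r+d/2}),\\
B_R:=\{f:\ \|f\|_{H^{s_0}}\le R,\ P(f)\ge1/R\}.
\end{gather*}
Here and below, conditions on $P$ are omitted when $d=0$.

Let $\Psi$ be the ring of formal series $\sum_{k\le k_0}b_k\p^k$ with smooth real coefficients. We adjoin the powers $D^\nu$, $\nu\in\R$, and use the usual symbolic rules
\[
\p^kb=\sum_{i\ge0}\binom ki b^{(i)}\p^{k-i},\qquad
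D^\nu b=\sum_{i\ge0}\binom\nu i b^{(i)}\p^{-i}D^\nu,
\]
together with $D^2=-\p^2$, $\p^*=-\p$ and $D^*=D$. The order of a self-adjoint element of $\Psi D^\nu$ lies in $\nu+2\Z$. Adler's identity \cite{Ad} states that $\Tr AB=\Tr BA$ on $\Psi$. The rules above show that $\Tr A^*=-\Tr A$, and that conjugation by $D^\nu$ changes each coefficient by a total derivative. Thus $\Tr$ is invariant under conjugation by any element of $\Psi D^\nu$ with nonvanishing leading coefficient. Since $(-L^*)^{1/n}=-(L^{1/n})^*$, we also have
\begin{equation}\label{adj}
\Tr(-L^*)^{i/n}=-\Tr L^{i/n}\qquad\text{for even }i.
\end{equation}

Let $If$ be the mean zero primitive of $f-\int f$, and put
\[
G_\nu:=a_n^{2\nu/n-1}\exp\big(\tfrac2nI(a_{n-1}/a_n)\big).
\]
If $S=D^\nu gD^\nu$, the leading term of $SL+L^*S$ is
\[
\big(-na_ng'+(2a_{n-1}+(2\nu-n)a_n')g\big)\p^{n-1}D^{2\nu}.
\]
For $g=G_\nu h$ this reads
\begin{equation}\label{lead}
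SL+L^*S=-a_nG_\nu\big(2P_{n-1}(L)h+(-1)^jnh'\big)D^{2\nu+n-1}+\cdots,
\end{equation}
where dots denote terms of lower order.

\begin{lem}\label{lem_inv}
Let $r\in\R$, and let $S=g_0D^{2r}+\cdots\in\Psi D^{2r}$ be self-adjoint with $g_0>0$. Suppose that $SL+L^*S=-2qD^{2r+e}+\cdots$ with $e\in\{2,4,\dots,n-1\}$, where $q$ may vanish. Then
\[
P_e(L)=\int q\,g_0^{-1}a_n^{-(e+1)/n}.
\]
\end{lem}
\begin{proof}
The operator $S-D^rg_0D^r$ has order at most $2r-2$. Hence the case $e=n-1$ follows from \eqref{lead} and $\int h'/h=0$. Otherwise put $i=n-1-e$ and
\[
B:=L+S^{-1}L^*S=b\p^e+\cdots,\qquad b=2(-1)^{e/2+1}q/g_0.
\]
Since $L-B$ is conjugate to $-L^*$, \eqref{adj} gives $\Tr(L-B)^{i/n}=-\Tr L^{i/n}$. On the other hand,
\[
L^{i/n}-(L-B)^{i/n}=\tfrac in\,a_n^{i/n-1}b\,\p^{-1}+\cdots.
\]
Taking the trace proves the claim.
\end{proof}

For \eqref{semi}, the choice $S=1$ shows that $P_e=0$ for $e>m$. If $m=3$, then $L+L^*=(2a_2-3a_3')\p^2+\cdots$, so that $P_2=\int a_2$.

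We call $\alpha+n-k$ the \emph{index} of $\p^\alpha a_k$. Counting orders, we see that $P_e(L)$ involves only indices at most $n-e$. In particular it does not depend on $a_0$ and $a_1$, and $P_e(f)$ is Lipschitz on bounded sets of $C^{2n-2}$.

\begin{lem}\label{lem_lin}
Let $r=j-1$. Let $L=L(t)$ satisfy $P_e(L)=0$ for $e>d$, and $P_d(L)\ge1/R$. Assume that $1/a_n$, the $\p^\alpha a_k$ of index at most $2n-1$, and the time derivatives of those of index at most $n-2$, are bounded by $R$. Then there is a symmetric differential operator $S(t)$ such that, for $0\le\e\le1$,
\begin{gather*}
(Sv,v)\ge c\|v\|_{H^r}^2-C\|v\|_{H^{r-n}}^2,\\
|(Sv,f)|+|((\p_tS)v,f)|\le C\|v\|_{H^r}\|f\|_{H^r},\\
(Sv,Lv-\e D^{n+1}v)\le-c\|v\|_{H^{r+d/2}}^2+C\|v\|_{H^r}^2.
\end{gather*}
The constants $c,C>0$ depend only on $R$ and $n$.
\end{lem}
\begin{proof}
We take $S=\sum_l(-1)^{r-l}\p^{r-l}g_l\p^{r-l}$, whose terms equal $D^{r-l}g_lD^{r-l}$ in the formal calculus. We arrange that, after $g_0,\dots,g_l$ have been chosen,
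\begin{equation}\label{stage}
SL+L^*S=-2P_e(L)\,g_0a_n^{(e+1)/n}D^{2r+e}+\cdots,\qquad e=n-1-2l.
\end{equation}
For $l=0$ take $g_0=G_r$ and use \eqref{lead}. Suppose that \eqref{stage} holds for $e+2$, and that $P_{e+2}(L)=0$. By self-adjointness, $SL+L^*S=-2qD^{2r+e}+\cdots$ for some $q$. Put
\[
g_l=\tfrac2n(-1)^{j+1}G_{r-l}\,I\big(qg_0^{-1}a_n^{-(e+1)/n}\big).
\]
Since $a_nG_{r-l}=g_0a_n^{(e+1)/n}$, \eqref{lead} and Lemma \ref{lem_inv} give \eqref{stage}. We stop at $e=\max\{d,2\}$, so that $l\le r$.

By induction, both $g_l$ and $\p g_l$ are obtained from quantities of index at most $2l+1$ by smooth functions and integrations. As $2l+1\le n-2$, the function $\p_tg_l$ is bounded. So are $1/g_0$ and the $\p^\alpha g_l$ with $\alpha+2l\le2n-1$. The first two inequalities follow by interpolation.

A real symmetric differential operator has a quadratic form $\sum_k\int h_k(\p^kv)^2$. For $SL+L^*S$, the $h_k$ are sums of products $\p^\alpha g_l\,\p^\beta a_i$ with $\alpha+2l+\beta+n-i\le2r+n=2n-3$. Hence they are bounded. If $d=0$, only $k\le r$ occur. If $d>0$, the top term has $k=r+d/2$ and $h_k\le-c$ by \eqref{stage}. Likewise, $SD^{n+1}+D^{n+1}S$ has bounded $h_k$ and top coefficient $2g_0$. Interpolation gives the third inequality.
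\end{proof}

\begin{prop}[smooth solutions and their differences]\label{prop_basic}
In case (I) the following hold for every $R\ge1$.\\
(i) There are $T\in(0,1]$ and $R'$, depending on $R$, such that each smooth $\vp\in B_R$ has a smooth solution $u:[0,T]\to B_{R'}$. For all integers $k\ge3n$,
\[
\|u\|_{X^k_T}\le C(R,k)(1+\|\vp\|_{H^k}).
\]
(ii) If $T\le1$ and $u,u':[0,T]\to B_R$ are solutions, not necessarily smooth, then
\[
\|u-u'\|_{X^{r_0}_T}\le C(R)\|u(0)-u'(0)\|_{H^{r_0}}.
\]
\end{prop}
\begin{proof}
(i) For $\e\in(0,1]$ consider
\[
\p_tu+\e D^{n+1}u=F[u],\qquad u(0)=\vp.
\]
The semigroup gains $n$ derivatives at the integrable cost $(\e t)^{-n/(n+1)}$. The contraction principle thus gives a smooth solution, which continues while its $H^{3n}$ norm is bounded. We work on the largest subinterval of $[0,1]$ starting at $0$ on which $\|u(t)-\vp\|_{C^{3n-1}}\le\eta$. Here $\eta=\eta(R)\le1$ is so small that $P(u(t))\ge1/(2R)$.

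Put $r=j-1$, $l=k-r$ and $z=\p^lu$. Let $\widetilde L$ consist of the terms of positive order in $\p^lL_u\p^{-l}$. Conjugation preserves the traces and adds $la_n'$ to $a_{n-1}$, so $P_e(\widetilde L)=P_e(u)$ for all $e$. It also preserves indices. Since $u$ is bounded in $C^{3n-1}$ and $\p_tu$ in $C^{2n-2}$, Lemma \ref{lem_lin} applies to $\widetilde L$ uniformly in $\e$. Write
\[
\p_tz+\e D^{n+1}z=\widetilde Lz+f.
\]
The linearization of $\p^lF[u]$ is $\p^lL_u$, and the coefficients of $\widetilde L$ contain at most $2n-1\le l$ derivatives of $u$. Therefore $f$ consists of those terms of the chain rule expansion of $\p^lF[u]$ that contain no derivative of order above $l$. It follows that $f,\dots,\p^rf$ are sums of terms
\[
G(x,u,\dots,\p^{2n}u)\prod_i\p^{2n+\beta_i}u,\qquad \beta_i\ge1,\quad\sum_i\beta_i\le k-2n.
\]
For products of two or more factors, the last inequality comes from $\sum(n+\beta_i)\le k$. The Gagliardo--Nirenberg inequality gives $\|f\|_{H^r}\lec1+\|u\|_{H^k}$. Hence, for large $C$, the quantity $E=(Sz,z)+C\sim1+\|u\|_{H^k}^2$ satisfies
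\[
E'+c\|u\|_{H^{k+d/2}}^2\lec E.
\]
This is the required bound on our interval. For $k=3n$, interpolation with the bound on $\p_tu$ shows that $\|u(t)-\vp\|_{C^{3n-1}}$ is at most $C(R)$ times a positive power of $t$. So the interval has length at least some $T(R)>0$. We let $\e\to0$ by compactness.

(ii) Put $v=u-u'$, so that $\p_tv=L_uv+f$. Taylor's formula and interpolation give
\[
\|f\|_{H^r}\lec\|v\|_{H^{r+n}}\|v\|_{H^{n+1}}\lec\|v\|_{H^r}\|v\|_{H^{2n+1}}\lec\|v\|_{H^r}.
\]
In particular $\|\p_tv\|_{H^{r-n}}\lec\|v\|_{H^r}$. Define $S$ from $L_u$ by the formulas of Lemma \ref{lem_lin}. Its conclusions remain valid, as one sees by approximating $u(t)$ by smooth functions. For large $C$, the quantity $E=(Sv,v)+C\|v\|_{H^{r-n}}^2\sim\|v\|_{H^r}^2$ satisfies $E'+c\|v\|_{H^{r+d/2}}^2\lec E$. Gronwall's inequality finishes the proof.
\end{proof}

\section{Energy estimate at low regularity}
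In this section the equation is \eqref{semi}. Put $\mu=m-d$ and $s_0=m+\sigma$. If $d=0$, take $\sigma=m/2$ and $\e=0$. If $d>0$, take $\sigma\le s-m$ and $\e\in(0,1/2]$ with
\[
\tfrac12\max\{1,\mu\}<\sigma\le\max\{1,\mu\},\qquad \mu/2+3\e<\sigma.
\]
Since $d$ is even and $d\le m\le n-2$, in both cases
\begin{equation}\label{sig}
d\le n-3,\qquad 1/2<\sigma\le n-2-d.
\end{equation}
Our aim is the following estimate.

\begin{prop}[energy estimate]\label{prop_main}
Let $u,u':[0,T]\to B_R$ be solutions of \eqref{semi}. Consider either of the cases
\begin{itemize}
\item[(A)] $u$ is smooth, $v=u$ and $r\ge s_0$;
\item[(B)] $v=u-u'$ and $r=m/2$.
\end{itemize}
There is $T_0(R,r)>0$ such that, if $T\le T_0(R,r)$, then
\[
\|v\|_{L^\infty_TH^r}\le C(r)\|v(0)\|_{H^r},\qquad
\|v\|_{X^r_T}\le C(R,r)\|v(0)\|_{H^r}.
\]
\end{prop}

We first prove two multilinear estimates. Put
\[
\beta=\mu/2+\e,\qquad\theta=\beta+2\e,\qquad\rho=r-m/2-\beta.
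\]
Then $\theta\le\sigma$, with strict inequality if $d>0$. Moreover $\rho>0$ in case (A), and $\rho=-\beta$ in case (B). Let $z=\LR D^mv$. The letter $w$ stands for $\LR D^mu$ in case (A), and for either $\LR D^mu$ or $\LR D^mu'$ in case (B). Note that $\|z\|_{H^\rho}=\|v\|_{H^{r+d/2-\e}}$. Multiplication by $H^\sigma$ is bounded on $H^\rho$ for $|\rho|\le\sigma$. This fact and the tame product estimate give
\begin{equation}\label{prod}
\|(\p_t-\Lambda)w\|_{H^{\sigma-m}}\lec1,\qquad
\|(\p_t-\Lambda)z\|_{H^{\rho-m}}\lec\|z\|_{H^\rho}.
\end{equation}

For $p\ge3$ and a multiplier $\mm$ independent of time, consider the form
\[
\Ga(\mm):=\sum_{k_1+\dots+k_p=0}\mm(k_1,\dots,k_p)\,\ha z(k_1)\ha z(k_2)\ha w(k_3)\cdots\ha w(k_p).
\]
Let $K$ and $K_3$ be the largest and the third largest of all the $\LR{k_i}$. Let $H\ge H'$ be the two largest of $\LR{k_3},\dots,\LR{k_p}$, with $H'=1$ if $p=3$. The second largest frequency is comparable to $K$. In case (B) every multiplier below is $O(K^{2\sigma})$, and $z,w\in L^\infty_TH^\sigma$. Hence all sums converge absolutely, and identities integrated in time may be proved term by term.

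Let $i\phi(k)$ be the symbol of $\Lambda$, and put $\Phi=\sum\phi(k_i)$. The equation gives
\begin{equation}\label{nf}
\frac d{dt}\Ga(\mm)=\Ga(i\Phi\mm)+\sum_{l=1}^p\mathcal S_l\Ga(\LR{k_l}^m\mm).
\end{equation}
Here $\mathcal S_l$, which we call \emph{splitting}, inserts the monomials of $N[u]$, $N[u']$ or $N[u]-N[u']$ in position $l$. It produces finitely many forms. In each of them $k_l$ is replaced by a sum of boundedly many new frequencies, and the multiplier acquires a bounded factor. If $l\le2$, exactly one new factor is labelled $z$. In case (A), where $z=w$, we choose it to be the one with the largest frequency. One new frequency is always $\gec\LR{k_l}$. So splitting decreases none of $K$, $K_3$, $H$ by more than a constant factor.

Let $K_0$ be a large number. Implicit constants may depend on $R,r,p$, but not on $K_0$ or $T\le1$. Put $\zeta=\min\{1/2,\,n-3-d+2\e\}>0$ and
\[
Y:=\|v\|_{L^2_TH^{r+d/2-\e}}^2+(T+K_0^{-\zeta})\|v\|_{L^\infty_TH^r}^2.
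\]

\begin{lem}[four waves]\label{lem4}
Let $\mm$ be supported in $K\gec K_0$, with
\[
|\mm|\lec\LR{k_1}^\rho\LR{k_2}^\rho(HH')^\theta.
\]
Then $|\int_0^t\Ga(\mm)\,dt'|\lec Y$ for $0\le t\le T$.
\end{lem}
\begin{proof}
If $p=3$, we append the constant function $1$ as a fourth factor. Dividing the sum into finitely many parts, we may assume that $H=\LR{k_3}$, that $H'=\LR{k_4}$, and that the two largest frequencies are in fixed positions $a,b\le4$. Restrict to $\la\le K<2\la$ with $\la$ dyadic. Let $f_1,\dots,f_p$ be the functions
\[
\LR D^\rho z,\ \LR D^\rho z,\ \LR D^\theta w,\ \LR D^\theta w,\ w,\dots,w,
\]
projected to $|k|\sim\la$ in positions $a,b$ and to $|k|\le2\la$ elsewhere. As a form in the $f_i$, our form has a bounded multiplier. Let $\|\cdot\|_i$ be the $L^2$ norm for $i\le4$ and the $H^\sigma$ norm for $i\ge5$. Put $\delta=\la^{2-n}$.

We claim that, for functions $h_i$ with these Fourier supports and all $\tau\in\R$,
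\begin{equation}\label{count}
\sum_{\sum k_i=0,\ |\delta\Phi-\tau|\le1}\ \prod_i|\ha h_i(k_i)|\lec\prod_i\|h_i\|_i.
\end{equation}
To prove it we may take $(a,b)=(1,2)$. We may also fix $k_5,\dots,k_p$, since $\|\ha h\|_{\ell^1}\lec\|h\|_{H^\sigma}$. Then $\alpha=k_1+k_3$ determines $\alpha'=k_2+k_4$. The at most two values of $\alpha$ with $\alpha\alpha'=0$ are handled by the Cauchy--Schwarz inequality. Let $\alpha\alpha'\ne0$. The polynomial $\phi'$ is even and has degree $n-1$. Hence, for real $x$ with $|x|\sim\la$ and $|2x-\alpha|\ge1$,
\[
\Big|\frac d{dx}\big(\phi(x)+\phi(\alpha-x)\big)\Big|\gec|\alpha||2x-\alpha|\la^{n-3}\gec\delta^{-1}.
\]
The same holds for $\alpha'$. So for fixed $\alpha$ each $k_2$ admits $O(1)$ values of $k_1$ in \eqref{count}, and conversely. By Schur's test, the sum over $k_1,\dots,k_4$ is at most a constant times
\[
\sum_\alpha\Big(\sum_{k_1+k_3=\alpha}|\ha h_1(k_1)\ha h_3(k_3)|^2\Big)^{1/2}
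\Big(\sum_{k_2+k_4=\alpha'}|\ha h_2(k_2)\ha h_4(k_4)|^2\Big)^{1/2}.
\]
The Cauchy--Schwarz inequality in $\alpha$ proves \eqref{count}.

Put $y_i(t)=\|f_i\|_i+\delta\|(\p_t-\Lambda)f_i\|_i$. Take $\chi\in C_c^\infty(-1,1)$ with $\sum_\nu\chi(\cdot-\nu)=1$, and let $J_\nu=[(\nu-1)\delta,(\nu+1)\delta]$. Suppose that $J_\nu\subset[0,t]$. Expanding $e^{-t'\Lambda}f_i(t')$ in a cosine series on $J_\nu$, we obtain
\[
f_i(t')=\sum_le^{i\tau_lt'}e^{t'\Lambda}h_{i,l},\qquad
\sum_l\|h_{i,l}\|_i\lec\delta^{-1/2}\|y_i\|_{L^2(J_\nu)}.
\]
Integration against $\chi(t'/\delta-\nu)$ produces factors $O(\delta\LR{\delta\Phi-\tau}^{-2})$, with $\tau$ independent of the $k_i$. By \eqref{count}, the integral is
\[
O\Big(\delta\prod_i\delta^{-1/2}\|y_i\|_{L^2(J_\nu)}\Big).
\]
For any two distinct positions $a',b'$, the sum over these $\nu$ is therefore bounded by a constant times
\begin{equation}\label{inner}
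\|y_{a'}\|_{L^2_T}\|y_{b'}\|_{L^2_T}\prod_{i\ne a',b'}\|y_i\|_{L^\infty_T}.
\end{equation}
By \eqref{prod} and $m\le n-2$, we have $y_1,y_2\lec\|z\|_{H^\rho}$, and $y_i\lec1$ for $i\ge3$. In positions $a,b$ these bounds hold even for the $\ell^2$ norm in $\la$. If $d=0$, we choose $(a',b')=(a,b)$, and the sum of \eqref{inner} over $\la$ is $O(T\|v\|_{L^\infty_TH^r}^2)$. If $d>0$, we choose $(a',b')=(1,2)$. Either $\{a,b\}=\{1,2\}$, or one of $y_3,y_4$ is $O(\la^{\theta-\sigma})$. In both cases the sum is $O(\|z\|_{L^2_TH^\rho}^2)$.

The rest of the time integral is over a set of measure at most $4\delta$. At a fixed time, Bernstein's inequality bounds the form by
\[
C\la\prod_i\|f_i\|_i\lec\la^{1+d-2\e}\|v\|_{H^r}^2.
\]
This part thus contributes $O(\la^{-\zeta}\|v\|_{L^\infty_TH^r}^2)$, which we sum over $\la\gec K_0$.
\end{proof}

The next lemma replaces $H'$ by $K_3$, which can be much larger.

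\begin{lem}[three waves]\label{lem3}
The conclusion of Lemma \ref{lem4} also holds if $\mm$ is supported in $K\gec K_0$ and
\[
|\mm|\lec\LR{k_1}^\rho\LR{k_2}^\rho(HK_3)^\theta.
\]
\end{lem}
\begin{proof}
For dyadic $M$, let $\mathcal C_M$ be the class of multipliers which are supported in $K\gec K_0$, $K_3\gec M$ and satisfy
\[
|\mm|\lec\LR{k_1}^\rho\LR{k_2}^\rho H^\theta\max\{H',M\}^\theta.
\]
Lemma \ref{lem4} handles the region $H'\gec K_3$. Decomposing the rest according to $K_3\sim M$, we obtain multipliers in $\mathcal C_M$ supported in $H'\ll M$. We claim that every such multiplier satisfies
\begin{equation}\label{step}
\int_0^t\Ga(\mm)\,dt'=O(M^{-1/2}Y)+M^{-2}\sum_{\mm'}\int_0^t\Ga(\mm')\,dt',
\end{equation}
with boundedly many $\mm'\in\mathcal C_M$.

On the support, $M$ is large and exactly three frequencies are $\gec M$. Let $x,y$ be the two largest. For odd $n$, the polynomial
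\[
\big((x+y)^n-x^n-y^n\big)\big/\big(xy(x+y)\big)
\]
is positive off the origin. The contributions of the lower odd powers in $\phi$ are also divisible by $xy(x+y)$. Hence $|\phi(x)+\phi(y)-\phi(x+y)|\gec K^{n-1}K_3$. This expression differs from $\Phi$ by $O(K^{n-1}H')$, so
\[
|\Phi|\gec K^{n-1}M.
\]
We integrate \eqref{nf} for the multiplier $\mm/(i\Phi)$. By \eqref{sig},
\begin{align*}
|\mm/\Phi|&\lec(\LR{k_1}\LR{k_2})^{\rho-d/2}H^{\theta-1}K^{d+2-n}M^{\theta-1}\\
&\lec(\LR{k_1}\LR{k_2})^{\rho-d/2}H^{\theta-1}K^{-1}.
\end{align*}
Since $\LR k^{\theta-1}\ha w$ is bounded in $\ell^1$, the boundary terms are $O((MK_0)^{-1/2}\|v\|_{L^\infty_TH^r}^2)$.

In the other terms $\LR{k_l}^m/|\Phi|\lec M^{-2}$. It remains to see that splitting $\mm$ gives multipliers in $\mathcal C_M$. This is clear for $l\ge3$. Let $l=1$, the case $l=2$ being the same. Let $k_1'$ be the new frequency of $z$, and let $h$ be the largest $\LR\eta$ over the other new frequencies $\eta$. In case (A) we have $\LR{k_1}^\rho\lec\LR{k_1'}^\rho$. In case (B), $\LR{k_1}\gec M$ gives $\LR{k_1'}/\LR{k_1}\lec\max\{h,M\}/M$, and $0\le-\rho\le\theta$. So in both cases
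\[
\LR{k_1}^\rho M^\theta\lec\LR{k_1'}^\rho\max\{h,M\}^\theta.
\]
Finally, $H\max\{h,M\}$ is at most the value of $H\max\{H',M\}$ for the new form. This proves \eqref{step}.

For each $\mm'$, Lemma \ref{lem4} handles the region $H'\gec M$, and \eqref{step} applies again to the rest. We stop after $J$ steps, where $2J\ge\theta+1$. The remaining terms are $O(M^{\theta-2J}Y)$ by Lemma \ref{lem4}. The total is $O(M^{-1/2}Y)$, which is summable in $M$.
\end{proof}

We now put Lemma \ref{lem3} in the shape in which it is used. In case (A), we label the factors from now on so that the two largest frequencies are $k_1,k_2$. Then $H=K_3$. We say that a form has \emph{type} $\kappa$ if
\[
|\mm|\lec K^{2r-m}(H/K)^\kappa.
\]
For $0\le\kappa\le m+1$, splitting preserves the type. In case (A) this holds because $2r-m\ge\kappa$. In case (B) we have $2r=m$, and $H/K$ does not decrease by more than a constant factor. Indeed, if $K$ grows by a large factor, then two new frequencies are comparable to the new $K$, and one of them belongs to a factor $w$.

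We call a form \emph{acceptable} if
\[
|\mm|\lec K^{2r-m}(H/K)^{2\beta}H^{2\e}.
\]
Forms of type $m$ or of type $\mu+1$ are acceptable. So is the part $H\gec K$ of a form of type $0$. An acceptable multiplier satisfies the bound in Lemma \ref{lem3}. This is immediate in case (A), and it follows from $\LR{k_1}\LR{k_2}H\le K^2K_3$ in case (B). Estimating the region $K\lec K_0$ trivially, we conclude that acceptable forms satisfy
\begin{equation}\label{acc}
\Big|\int_0^t\Ga(\mm)\,dt'\Big|\le CY+C(K_0)T\|v\|_{L^\infty_TH^r}^2.
\end{equation}

Next we construct the corrections to the energy. A \emph{differential polynomial} will mean a real polynomial $b[u]$ in $u,\p u,\dots$ without constant term. Each of its homogeneous parts has the form $\sum_\eta\ha b(\eta)\prod_i\ha u(\eta_i)e^{i\eta_ix}$, where $\ha b$ is a symmetric polynomial. We say that $b$ has \emph{weight} $\kappa$ if, for each part and all real $\eta$,
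\[
|\ha b(\eta)|\lec H^\kappa\prod_i\LR{\eta_i}^m,\qquad H=\max_i\LR{\eta_i}.
\]
Nonnegative weights add under products, and $\p$ raises the weight by one. We have $L_u=\Lambda+A$, where $A$ has order $m$ and coefficients of weight $0$.

\begin{lem}\label{lem_loc}
For the integers $l$ with $d<n-1-2l\le m$, there are differential polynomials $g_l$ of weight $m-n+2l$ such that $S=D^{2r}+\sum_lD^{r-l}g_lD^{r-l}$ formally satisfies
\[
Q:=SL_u+L_u^*S=-2q[u]D^{2r+d}+\cdots.
\]
Here $q$ has weight $\mu$, and $\int q[u]=P(u)$ if $d>0$. Let $\ha Q(k,\eta)$ be the exact multiplier of a homogeneous part of $Q$ acting on $e^{ikx}$, symmetrized in $\eta$. Then, for $H\ll|k|$,
\begin{equation}\label{taylor}
\ha Q(k,\eta)=-2\ha q(\eta)|k|^{2r+d}+O\Big(|k|^{2r+m}(H/|k|)^{\mu+1}\prod_i\LR{\eta_i}^m\Big).
\end{equation}
\end{lem}
\begin{proof}
Suppose that some of the $g_l$ have been chosen, with the stated weights. With $S_l=D^{r-l}g_lD^{r-l}$,
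\[
Q=D^{2r}A+A^*D^{2r}+\sum_l\big(D^{r-l}[g_l,\Lambda]D^{r-l}+S_lA+A^*S_l\big).
\]
This is a finite sum of products of powers of $\p$ and $D$ and of differential polynomials of nonnegative weight. In each product, the total order plus the total weight is at most $2r+m$. For the commutator, this holds because it contains only derivatives of $g_l$, and $m-n+2l\ge-1$. In $S_lA$ and $A^*S_l$, we assign to $g_l$ the weight $m-n+2l+1\ge0$ and use $m\le n-1$. Consequently the coefficient of order $2r+e$ in $Q$ has weight $m-e$, and it vanishes for $e>m$.

Suppose now that $Q=-2qD^{2r+e}+\cdots$ with $d<e=n-1-2l\le m$. By Lemma \ref{lem_inv}, $\int q[u]=0$ for all smooth $u$. By polarization, each $\ha q$ vanishes at the integer points of the hyperplane $\sum\eta_i=0$. So it is divisible by $\sum\eta_i$, and $q=\p g$ for a differential polynomial $g$.

For polynomials of bounded degree on a box, the supremum of a product is comparable to the product of the suprema, by scaling and compactness. Apply this to $\ha q=i(\sum\eta_i)\ha g$ on $\prod_i[-\LR{\eta_i},\LR{\eta_i}]$. It shows that $g$ has weight $m-e-1=m-n+2l$. By \eqref{lead}, where now $G_\nu=1$, the choice $g_l=\frac2n(-1)^{j+1}g$ removes the leading term of $Q$. By self-adjointness the order drops by two. We continue down to $e=d$, and Lemma \ref{lem_inv} identifies $\int q$.

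Finally, consider one of the products above, of total order $\nu$. For $H\ll|k|$ and a fixed sign of $k$, its multiplier is $|k|^\nu$ times a polynomial of size $O(H^{2r+m-\nu}\prod\LR{\eta_i}^m)$ times an analytic function of $\eta/k$. The Taylor series of this function gives the formal expansion. We keep the terms of order at least $2r+d$ in $k$. The remainder is bounded as in \eqref{taylor}.
\end{proof}

Let $d>0$. On $\sum\eta_i=0$ the two largest frequencies are comparable, and they can share the weight $\mu$ of $q$. Hence $P=\int q$ is Lipschitz on bounded sets of $H^{s_1}$ whenever $s_1>m+\max\{1,\mu\}/2$. In both cases (I) and (II) we therefore have:
\begin{equation}\label{Plip}
P\text{ is Lipschitz on bounded sets of }H^{s_1}\text{ for some }s_1\in(s_0-1,s_0).
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop_main}]
Put $E_0=\|D^rv\|_{L^2}^2+|\ha v(0)|^2$. Let $E_1$ be the multilinear expansion of $\sum_l(S_lv,v)$, restricted to $H\le cK$ and $K\ge K_0$, where $c$ is small. As a form in $z,z,w,\dots,w$, its $l$-th term has a multiplier of size
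\begin{equation}\label{E1}
O(K^{2r-2m-2l}H^{m-n+2l}).
\end{equation}
Since $l\ge1$ and $m\le n-2$, this is $O(K^{2r-2m-2})$. Thus $|E_1|\lec K_0^{-2}\|v\|_{H^r}^2$. We differentiate $E_0+E_1$ in time.

When the derivative falls on a factor $w$, \eqref{E1} is multiplied by $O(H^n)$ and is possibly split. The result has type $m$.

When it falls on a factor $v$, we insert $\p_tv=\Lambda v+\mathcal N$, where $\mathcal N$ is $N[u]$ or $N[u]-N[u']$. The operator $\Lambda$ contributes nothing to $E_0'$. In $E_1'$ it multiplies \eqref{E1} by $i\phi(k_1)+i\phi(k_2)=O(K^{n-1}H)$, which gives type $0$. The terms containing $\mathcal N$ have multipliers $O(\LR k^{2r-m})$, where $k$ is the frequency of the undifferentiated $v$. They too have type $0$. So, up to errors bounded as in \eqref{acc}, it suffices to consider the region
\[
\Omega=\{H\le c_1K,\ K\ge C_1K_0\},\qquad c_1\ll c,\quad C_1\gg1.
\]

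In this region we may replace $\mathcal N$ by $Av$, for the following reasons.

In case (B), each monomial of $\mathcal N-Av$ contains at least two factors $v$. So the resulting form contains at least three factors $z$. We keep the two with the smallest frequencies in positions $1,2$, and we write the others as $\LR D^mu-\LR D^mu'$. Then $H=K$, and the form is acceptable.

In case (A), exactly two frequencies are large on $\Omega$. If $k$ is not one of them, the multiplier is $O(H^{2r-m})$ and has type $m$. If $k$ is one of them, then $\mathcal N$ has output frequency comparable to $K$. So the other large frequency belongs to a factor of $N[u]$. Summing over the choice of this factor gives precisely $Av$.

After this replacement the cutoffs in $E_1$ equal $1$ on $\Omega$. What remains is the part on $\Omega$ of $2(Sv,L_uv)=(Qv,v)$. By \eqref{taylor}, it equals
\begin{equation}\label{main}
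-2\sum_\Omega\ha q(k_3,\dots,k_p)|k_1|^{2r+d}\,\ha v(k_1)\ha v(k_2)\prod_{i\ge3}\ha u(k_i),
\end{equation}
summed over the homogeneous parts of $q$, plus forms of type $\mu+1$. The form \eqref{main} has type $\mu$. So it is acceptable if $d=0$. If $d>0$, we divide it into three parts, following the idea of \cite{Ts}.

The part $k_1+k_2=0$ is
\[
-2\sum_{\LR k\ge C_1K_0}P(\Pi_{c_1\LR k}u)\,|k|^{2r+d}|\ha v(k)|^2.
\]
By \eqref{Plip}, $P(\Pi_{c_1\LR k}u)\ge1/(2R)$ once $K_0$ is large.

The part $k_1+k_2\ne0$, $H>K^{1/2}$ is acceptable, because $K/H\le H$ there.

On the part $k_1+k_2\ne0$, $H\le K^{1/2}$, we have
\[
|\Phi|\ge|\phi(k_1)+\phi(k_2)|-CK^{n/2}\gec K^{n-1}.
\]
We divide the multiplier by $i\Phi$ and use \eqref{nf} once. The boundary terms have multipliers $O(K^{2r-2m-1})$, so they are $O(K_0^{-1}\|v\|_{H^r}^2)$. The other terms have type $\mu+1$, since $K^m/|\Phi|\lec K^{-1}\le H/K$.

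Altogether, \eqref{acc} gives, for $t\le T$,
\[
E_0(t)+\frac1R\int_0^t\|D^{r+d/2}v\|_{L^2}^2\,dt'\le E_0(0)+CY+C(K_0)T\|v\|_{L^\infty_TH^r}^2.
\]
For $d=0$ the integral has simply been added to both sides. If $d>0$, interpolation bounds the first term of $Y$ by an arbitrarily small multiple of $\|D^{r+d/2}v\|_{L^2_TL^2}^2$ plus $CT\|v\|_{L^\infty_TH^r}^2$. If $d=0$, that term is at most $T\|v\|_{L^\infty_TH^r}^2$. We take the supremum in $t$, and we choose first $K_0$ large and then $T$ small. All errors are absorbed, and the left side is at most $4E_0(0)$.
\end{proof}

\section{Proofs of the theorems}
The change of variables $(t,x)\mapsto(-t,-x)$ preserves both classes of equations. It replaces $L$ by $-\mathcal RL\mathcal R$, where $\mathcal R$ is the reflection in $x$. This changes the sign of every $P_e$. Hence it suffices to prove Theorems \ref{thm1}--\ref{thm3} forward in time.

\begin{lem}\label{lem_II}
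Proposition \ref{prop_basic} also holds in case (II).
\end{lem}
\begin{proof}
Part (ii) follows by applying Proposition \ref{prop_main} (B) on successive intervals.

For (i), case (I) gives a smooth solution. It continues while its $H^{3n}$ norm is bounded and $P$ stays above a positive constant. Put $R'=2\max\{C(s_0),2\}R$, with $C(s_0)$ from Proposition \ref{prop_main}. As long as $u(t)\in B_{R'}$ and $t\le T_0(R',s_0)$, we have $\|u(t)\|_{H^{s_0}}\le R'/2$. Also $\p_tu$ is bounded in $H^{s_0-n}$. By interpolation and \eqref{Plip},
\[
|P(u(t))-P(\vp)|\le C(R)t^{(s_0-s_1)/n}\le1/(2R)
\]
for $t\le T(R)$. So $u$ cannot leave $B_{R'}$ before time $T(R)$. Applying Proposition \ref{prop_main} (A) with $r=k$ on successive intervals bounds $u$ in $X^k_T$. In particular $u$ exists on $[0,T(R)]$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
We use the Bona--Smith method \cite{BS} in its frequency envelope form (see \cite{ABITZ}). Let $\vp\in H^s\cap B_R$. By \eqref{Plip}, $\Pi_{2^i}\vp\in B_{2R}$ for $i\ge i_0(R)$. Let $u^i:[0,T]\to B_{R'}$ be the corresponding smooth solutions, where $T$ and $R'$ depend only on $R$. Put $\Delta_l=\Pi_{2^l}-\Pi_{2^{l-1}}$ and
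\[
c_i=2^{-i}+\sum_{l\ge0}2^{-|i-l|}\|\Delta_l\vp\|_{H^s}.
\]
Then $(c_i)\in\ell^2$. Fix an integer $k\ge\max\{3n,s+1\}$. Proposition \ref{prop_basic} and Lemma \ref{lem_II} give
\[
\|u^{i+1}-u^i\|_{X^{r_0}_T}\lec2^{i(r_0-s)}c_i,\qquad
\|u^{i+1}-u^i\|_{X^k_T}\lec2^{i(k-s)}c_i.
\]
Since $s-r_0\ge1$, it follows that $\|\Delta_l(u^{i+1}-u^i)\|_{X^s_T}\lec2^{-|i-l|}c_i$. By Young's inequality, $u^i$ converges in $X^s_T$ to some $u$, with
\begin{equation}\label{tail}
\|u-u^i\|_{X^s_T}^2\lec\sum_{l\ge i}c_l^2.
\end{equation}
The limit is a solution in $C([0,T];H^s)\cap X^s_T$ with values in $B_{R'}$. Proposition \ref{prop_basic} (ii) gives \eqref{lip}.

If data converge in $H^s$, their sequences $(c_i)$ converge in $\ell^2$. So the right side of \eqref{tail} tends to $0$ uniformly along them. For fixed $i$, the map $\vp\mapsto u^i$ is continuous into $X^s_T$, by interpolation between $X^{r_0}_T$ and $X^k_T$. This proves continuous dependence.

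Let $u'\in L^\infty([0,T'];H^s)$, $T'\le T$, be another solution with the same data. It is Lipschitz in time with values in $H^{s-n}$. Hence it is continuous in $H^{s_1}$, and $P(u'(t))$ is continuous. If $u(t_0)=u'(t_0)$, both solutions therefore stay in some $B_{R''}$ for a short time after $t_0$. They coincide there by Proposition \ref{prop_basic} (ii). The set where they agree is closed, so $u=u'$ on $[0,T']$.

Finally let $d>0$. Then $u(t_0)\in H^{s+1}$ for almost every $t_0$. The existence time for data in $H^{s+1}\cap B_{R'}$ depends only on $R'$. Restarting finitely many times and using uniqueness, we obtain
\[
u\in C([t_0,T];H^{s+1})\cap L^2([t_0,T];H^{s+2}).
\]
By induction $u\in C((0,T];H^k)$ for all $k$. The equation then gives $u\in C^\infty((0,T]\times\T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
We argue as in \cite{Ts}. Let $P(\vp)<0$, and let $u\in L^\infty([0,T];H^s)$ be a solution. There is $R$ such that $\|u(t)\|_{H^s}\le R$ and $P(u(t))\le-1/R$ for all small $t$. Apply Theorem \ref{thm2} backward from such a time $t\in(0,T(R))$. By uniqueness, $\vp=u(0)$ is smooth, which is a contradiction. For the last assertion, note that when $d>0$ the set $\{P\ne0\}$ is open and nonempty in $H^s$. So it contains nonsmooth functions.
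\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
The linearization has the form $L=\p^n+a\p^m$. Thus $a_{n-1}=0$ and $\p^mL\p^{-m}=-L^*$. By \eqref{adj}, $d=0$.

We construct travelling waves from
\begin{equation}\label{tw}
U^{(n)}-cU'+b\,(U^{(m)})^3=0,\qquad U=\sin x+\sum_{k\ge3,\ k\text{ odd}}U_k\sin kx.
\end{equation}
The left side is a cosine series with odd frequencies. At $b=0$ there is the solution $U=\sin x$, $c=(-1)^j$. The derivative in $(U,c)$ at this point sends $\sin kx$ to $(-1)^j(k^n-k)\cos kx$, and the $c$ direction to $-\cos x$. It is an isomorphism between the corresponding subspaces of $H^{l+n}\times\R$ and $H^l$, where we fix $l\ge\max\{r,s,1\}$. The implicit function theorem gives a smooth curve $(U_b,c(b))$ of solutions for small $b$. Each $U_b$ is smooth by \eqref{tw}. The $\cos x$ component of \eqref{tw} gives $|c'(0)|=3/4$.

For $\la\in\N$ and small $a>0$, the function
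\[
u_{\la,a}(t,x)=\la^{(n-3m)/2}\,a\,U_{a^2}\big(\la x+c(a^2)\la^nt\big)
\]
solves the equation. Take $0<\delta<\min\{1,3m/2-s\}$ and $a=\la^{\delta-n/2}$. For large $\la$, choose a small $a'>a$ with
\[
|c(a'^2)-c(a^2)|\la^nT=\pi.
\]
Then $a'^2-a^2\sim\la^{-n}$, so $(a'-a)/a\sim\la^{-2\delta}$. Put $u_\la=u_{\la,a}$ and $u_\la'=u_{\la,a'}$. Both have $H^s$ norm $O(\la^{s-3m/2+\delta})$, which tends to $0$.

At time $0$, their difference has $H^r$ norm comparable to $\la^{r+(n-3m)/2}(a'-a)$. At time $T$ their phases differ by $\pi$. The first harmonic alone then shows that the norm of the difference is $\gec\la^{r+(n-3m)/2}a$. The ratio is $\gec\la^{2\delta}$, which tends to infinity.
\end{proof}

\end{document}
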